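\documentclass[11pt]{amsart}
\usepackage[text={14.6cm,22.8cm},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\overline{\rho}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\smallskip\noindent\underline{#1}}

\title[Anisotropic and stratified compressible fluids]{Short proofs of
well-posedness and Ekman layer stability for anisotropic, stratified
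compressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Bocchi, Fanelli and Prange on the
barotropic Navier-Stokes equations with \emph{anisotropic} viscosity and
\emph{stratification}. The first is local well-posedness. We derive it from the
spectral theorem, without maximal $L^p$ regularity and without any smallness
condition. The second is the relative entropy estimate between weak solutions
and a quasi-geostrophic flow with Ekman layers. We obtain it, for the same
approximate solution and at the same rate, from one weighted norm that handles
vacuum, large densities and all adiabatic exponents $\gamma\geq3/2$ together.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns barotropic fluids whose viscosity is described by the
anisotropic Lam\'e operator
\[
\cL u:=-\mu\Delta_hu-\ep\pa_3^2u-\lambda\nabla(\nabla\cdot u),
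\qquad \mu,\ep,\lambda>0,
\]
and whose density at rest $\br=\br(x_3)$ is not constant. Bocchi, Fanelli and
Prange \cite{BFP} proved two theorems in this setting. We reprove both.

The first is the local well-posedness in $\R^3$, for fixed parameters, of
\begin{equation}\label{e.wp}
\left\{\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P(\rho)+\cL u=\rho\nabla G.
\end{aligned}\right.
\end{equation}
The second describes the limit $\ep\to0$ of weak solutions to
\begin{equation}\label{e.nse}
\left\{\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\frac{\rho}{\ep}\,e_3\times u
+\frac{\nabla P(\rho)}{\ep^2}+\cL u=\frac{\rho\nabla G}{\ep^2}
\end{aligned}\right.
\end{equation}
in $\Omega=\R^2\times(0,1)$, with $G=-x_3$ and $u=0$ on $\pa\Omega$.

\subsection{The geophysical regime}
In \eqref{e.nse} the Rossby, Mach and Froude numbers and the vertical viscosity
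all equal $\ep$. Away from the walls the flow is close to a two-dimensional
quasi-geostrophic one. It is brought to rest across Ekman layers of thickness
$\ep$, which in turn damp the interior motion. See \cite{CDGG} for background.

\subsection{Mathematical difficulties and earlier work}\leavevmode

\head{Well-posedness.} Anisotropy destroys the usual effective viscous flux, and
global weak solutions are known only under restrictions \cite{BJ}. The strong
solutions of \cite{BFP} come, following \cite{DFP}, from maximal regularity for
$\br\pa_t+\cL$. That estimate is proved with the Leray projector, commutators,
Gaussian bounds and parabolic embeddings, and it is applied with $\rho-\br$ small.

\head{Asymptotic analysis.} The stability of Ekman layers was proved in
\cite{GM} for incompressible fluids and in \cite{BDGV} for $\gamma=2$ without
gravity. Gravity with slip conditions was treated in \cite{FLN}. The proof in
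\cite{BFP}, the only one we know for \eqref{e.nse}, leads to eleven remainder
terms. Those involving the density are split over an essential and a residual
set, usually with separate arguments for $\gamma\geq2$ and $\gamma<2$.

\subsection{Novelty of the proofs}\leavevmode

\head{Well-posedness: Theorem \ref{th.wp}.} The operator $\rho_{in}^{-1}\cL$ is
self-adjoint in $L^2(\rho_{in}dx)$, whatever the anisotropy and the
stratification. Once its free evolution is subtracted from $u$, the source term
is square integrable in time. So only the $L^2$ theory is needed. Freezing the
density at its initial value is a known device, see \cite{Dan}. So are the use
of Schauder's theorem with an $H^2$ density \cite{Val} and uniqueness at the
energy level \cite{Ger}.

\head{Asymptotic analysis: Theorem \ref{th.main}.} There are two
simplifications. First, the density of the weak solution is handled through the
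pointwise inequalities of Lemma \ref{l.point} and the norm of $L^2((1+\rho)dx)$.
No integral has to be split over essential and residual sets, and there are no
cases in $\gamma$. Second, the rate to be proved is the $L^2$ size $\sqrt\ep$ of
a boundary layer. We therefore discard every term of that size without
computing it, and keep the viscous term in weak form. Six remainders are left,
each with a one-line bound.

The approximate solution and the use of an anisotropic Sobolev inequality are
due to \cite{BFP}. The use of Hardy's inequality in the layer goes back to
\cite{GM,BDGV}. The relative entropy inequality is that of \cite{Ger,FJN},
rearranged, and \eqref{e.w1} is a variant of the generalized Poincar\'e
inequalities of \cite{FN}. We prove what we use: no result of \cite{BFP} is
invoked.

\subsection{Outline of the paper}
Section \ref{s.wp} treats \eqref{e.wp} and Section \ref{s.quant} treats
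\eqref{e.nse}. They are independent. Numbered references to \cite{BFP} follow
the arXiv version.

\subsection{Notations and definitions}
We write $x=(x_h,x_3)$, $z^\perp=(-z_2,z_1)$, $\|\cdot\|_p=\|\cdot\|_{L^p}$ and
$L^p_T(X)=L^p((0,T);X)$. The bilinear form of $\cL$ is
\[
\cD(u,w):=\int\mu\nabla_hu:\nabla_hw+\ep\,\pa_3u\cdot\pa_3w
+\lambda(\nabla\cdot u)(\nabla\cdot w),\qquad \cD(w):=\cD(w,w).
\]

\head{Pressure law.} As in \cite{BFP}, $P\in C([0,\infty))\cap C^3((0,\infty))$,
$P(0)=0$, $P'>0$ on $(0,\infty)$, and $P'(\rho)/\rho^{\gamma-1}\to a>0$ as
$\rho\to\infty$, for some $\gamma\geq1$. Let
$H(\rho):=\rho\int_1^\rho P(z)z^{-2}dz$. Then $\rho H''=P'$ and
$H\in C^4((0,\infty))$. We set
\begin{align*}
E(\rho,r)&:=H(\rho)-H(r)-H'(r)(\rho-r),\\
\Pi(\rho,r)&:=P(\rho)-P(r)-P'(r)(\rho-r).
\end{align*}

\section{Well-posedness with anisotropic viscosity and stratification}
\label{s.wp}

\begin{theorem}\label{th.wp}
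Let $\gamma\geq1$, $\br\in W^{3,\infty}(\R)$, $\br\geq\kappa>0$ and
$G=H'(\br)$. Assume that
\[
\rho_{in}-\br\in H^2(\R^3),\qquad \rho_{in}\geq\kappa/2,\qquad
u_{in}\in B^{3/2}_{2,4/3}(\R^3).
\]
There are $T,C>0$, depending only on $P,\mu,\ep,\lambda,\kappa$,
$\|\br\|_{W^{3,\infty}}$ and the norms of the data, such that \eqref{e.wp} has
a unique solution on $[0,T]$ with these data, with $\inf\rho>0$, and with
\begin{equation}\label{e.class}
\rho-\br\in C([0,T];H^2),\qquad u\in L^4_T(H^2)\cap L^{4/3}_T(H^3),\qquad
\pa_tu\in L^{4/3}_T(H^1).
\end{equation}
Moreover $u\in L^\infty_T(H^1)\cap L^2_T(W^{1,\infty})$,
$\|\rho(t)-\rho_{in}\|_\infty\leq Ct^{3/8}$, and
\begin{equation}\label{e.eneq}
\frac{d}{dt}\int\Big(\frac12\rho|u|^2+E(\rho,\br)\Big)+\cD(u)=0.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{BFP}. There one first fixes a small
$\eta\leq\kappa/8$, assumes $\|\rho_{in}-\br\|_\infty\leq\eta$, and concludes
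$\|\rho-\br\|_\infty\leq4\eta$. It suffices to decrease $T$ so that
$CT^{3/8}\leq3\eta$. The class of solutions in \cite{BFP} is \eqref{e.class}
together with this bound.
\end{remark}

Throughout the section $T\leq1$. We use the Agmon and Sobolev inequalities in
the form
\begin{equation}\label{e.agmon}
\begin{gathered}
\|g\|_\infty+\|\nabla g\|_3\leq C\|g\|_{H^1}^{1/2}\|g\|_{H^2}^{1/2},\\
\|gz\|_{H^1}\leq C\big(\|g\|_\infty+\|\nabla g\|_{L^3+L^\infty}\big)\|z\|_{H^1}.
\end{gathered}
\end{equation}

\subsection{The Lam\'e operator with frozen density}
Let $X$ be the Hilbert space of fields $w\in L^2_T(H^3)$ with
$\pa_tw\in L^2_T(H^1)$ and $w(0)=0$. Since
$\frac{d}{dt}\|w\|_{H^2}^2\leq C\|w\|_{H^3}\|\pa_tw\|_{H^1}$, we have
$\|w\|_{L^\infty_T(H^2)}\leq C\|w\|_X$.

\begin{lemma}\label{l.lin}
\emph{(i)} For $F\in L^2_T(H^1)$, the equation $\rho_{in}\pa_tw+\cL w=F$ has a
unique solution in $X$, and $\|w\|_X\leq C\|F\|_{L^2_T(H^1)}$.

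\emph{(ii)} The solution $u_L$ of $\rho_{in}\pa_tu_L+\cL u_L=0$,
$u_L(0)=u_{in}$, has the regularity of $u$ in \eqref{e.class}, and for
$0<t\leq1$
\[
\|u_L\|_{H^1}+t^{1/4}\|u_L\|_{H^2}
+t^{3/4}\big(\|u_L\|_{H^3}+\|\pa_tu_L\|_{H^1}\big)\leq C.
\]
\end{lemma}

\begin{proof}
The symbol of $\cL$ is symmetric and comparable to $|\xi|^2\mathrm{Id}$. Hence
$\cA:=\rho_{in}^{-1}\cL$ is self-adjoint and nonnegative in $L^2(\rho_{in}dx)$,
with domain $H^2$ and form domain $H^1$. By \eqref{e.agmon}, multiplication by
$\rho_{in}^{\pm1}$ is bounded on $H^1$, so the domain of $\cA^{3/2}$ is $H^3$.
Thus $\|(1+\cA)^{j/2}z\|_2\simeq\|z\|_{H^j}$ for $j=0,1,2,3$.

The spectral theorem reduces (i) to the scalar problem $y'+sy=g$, $y(0)=0$,
with $s\geq0$. For this problem
$\|y'\|_{L^2(0,T)}+(1+s)\|y\|_{L^2(0,T)}\leq C\|g\|_{L^2(0,T)}$.

For (ii), $u_L=e^{-t\cA}u_{in}$ is bounded in $H^1$, and
$\|\pa_tu_L\|_{H^1}\leq C\|u_L\|_{H^3}$. For $j=1,2$ the spectral theorem gives
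\[
\|u_L(t)\|_{H^{1+j}}\leq Ct^{-j/2}\inf_{u_{in}=y+z}
\big(\|y\|_{H^1}+t^{j/2}\|z\|_{H^{1+j}}\big).
\]
The infimum is the $K$-functional of real interpolation, and
$(H^1,H^{1+j})_{1/(2j),q}=B^{3/2}_{2,q}$ by \cite[Theorem 6.2.4]{BL}. Hence
$t^{j/2-1/4}\|u_L\|_{H^{1+j}}$ is bounded in $L^q((0,1);dt/t)$ for every
$q\in[4/3,\infty]$. Take $q=\infty$, then $(j,q)=(1,4)$ and $(j,q)=(2,4/3)$.
\end{proof}

\subsection{Estimates for the density}
Let $\|w\|_X\leq1$ and $u=u_L+w$. Then
\begin{equation}\label{e.ubound}
\|u(t)\|_{H^1}+t^{1/4}\|u(t)\|_{H^2}+\|u\|_{L^1_T(H^3)}\leq C.
\end{equation}
We recall the standard linear transport theory \cite[Chapter 3]{BCD}. For
$u\in L^1_T(H^3)$, $g\in L^1_T(H^2)$ and $r(0)\in H^2$, the equation
$\pa_tr+\nabla\cdot(ru)=g$ has a unique solution in $L^\infty_T(H^2)$. It is
continuous with values in $H^2$, and
\[
\|r\|_{L^\infty_T(H^2)}\leq e^{C\|u\|_{L^1_T(H^3)}}
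\big(\|r(0)\|_{H^2}+\|g\|_{L^1_T(H^2)}\big).
\]
With $g=-\nabla\cdot(\br u)$ we obtain a solution $\rho=\br+r$ of the mass
equation, with datum $\rho_{in}$ and $\|\rho-\br\|_{H^2}\leq C$. Next,
$\|\pa_t\rho\|_{H^1}\leq C\|\rho u\|_{H^2}\leq Ct^{-1/4}$, so
$\|\rho-\rho_{in}\|_{H^1}\leq Ct^{3/4}$. By \eqref{e.agmon},
\begin{equation}\label{e.rhosmall}
\|\rho-\rho_{in}\|_\infty+\|\nabla(\rho-\rho_{in})\|_3\leq Ct^{3/8}.
\end{equation}
We take $T$ so small that $\rho\geq\kappa/4$.

\subsection{Estimates for the velocity and existence}
The momentum equation for $u=u_L+w$ reads $\rho_{in}\pa_tw+\cL w=F(w)$, where
\[
F(w):=-(\rho-\rho_{in})\pa_tu-\rho\,u\cdot\nabla u
-\rho\nabla\big(H'(\rho)-H'(\br)\big).
\]
The last term is bounded in $H^1$, because $H'$ is $C^3$ and $\rho-\br$ is
bounded in $H^2$. By \eqref{e.agmon}--\eqref{e.rhosmall} and Lemma
\ref{l.lin}(ii),
\begin{align*}
\|F(w)\|_{H^1}&\leq Ct^{3/8}\big(t^{-3/4}+\|\pa_tw\|_{H^1}\big)
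+C\|u\|_{H^1}^{1/2}\|u\|_{H^2}^{3/2}+C\\
&\leq Ct^{-3/8}+Ct^{3/8}\|\pa_tw\|_{H^1}.
\end{align*}
Hence $\|F(w)\|_{L^2_T(H^1)}\leq CT^{1/8}$. Let $\Phi(w)$ be the solution given
by Lemma \ref{l.lin}(i) with source $F(w)$. For $T$ small, $\Phi$ maps the
closed unit ball of $X$ into itself.

This ball is convex, and it is compact and metrizable in the weak topology. Let
$w_n\rightharpoonup w$ in it. The sequences $w_n$ and $\rho_n-\br$ are bounded
in $L^\infty_T(H^2)$, with time derivatives bounded in $L^2_T(H^1)$. By the
Rellich and Ascoli theorems they are relatively compact in
$C([0,T];H^1_{loc}\cap L^\infty_{loc})$. Every limit point of $\rho_n$ solves
the mass equation with velocity $u_L+w$, so it equals $\rho$. Therefore
$F(w_n)\to F(w)$ in distributions, hence weakly in $L^2_T(H^1)$, and
$\Phi(w_n)\rightharpoonup\Phi(w)$. The Schauder-Tychonoff theorem gives a fixed
point, that is, a solution in the class \eqref{e.class}.

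For any solution in this class, \eqref{e.agmon} gives
\begin{equation}\label{e.lip}
\|u\|_{W^{1,\infty}}+\|\nabla^2u\|_3\leq C\|u\|_{H^2}^{1/2}\|u\|_{H^3}^{1/2}
\in L^2(0,T).
\end{equation}
Multiplying the momentum equation by $u$ and the mass equation by
$H'(\rho)-H'(\br)$ yields \eqref{e.eneq}.

\subsection{Uniqueness}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be two solutions as in the theorem, and
let $\delta\rho=\rho_1-\rho_2$, $\delta u=u_1-u_2$. By \eqref{e.lip},
\[
\dot u_2:=\pa_tu_2+u_2\cdot\nabla u_2
=-\rho_2^{-1}\cL u_2-\nabla\big(H'(\rho_2)-H'(\br)\big)\in L^2_T(L^3).
\]
The differences satisfy
$\pa_t\delta\rho+\nabla\cdot(\delta\rho\,u_2)=-\nabla\cdot(\rho_1\delta u)$ and
\[
\rho_1(\pa_t+u_1\cdot\nabla)\delta u+\cL\delta u
+\nabla\big(P(\rho_1)-P(\rho_2)\big)
=\delta\rho\,(\nabla G-\dot u_2)-\rho_1\delta u\cdot\nabla u_2.
\]
Test these equations with $\delta\rho$ and $\delta u$, and put
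$y=\|\delta\rho\|_2^2+\|\sqrt{\rho_1}\,\delta u\|_2^2$. Since
$\|\rho_1\delta u\|_{H^1}\leq C\|\delta u\|_{H^1}$, we get
\[
y'+2\cD(\delta u)\leq C\|\nabla u_2\|_\infty\,y
+C\big(1+\|\dot u_2\|_3\big)\sqrt y\,\|\delta u\|_{H^1}.
\]
As $\|\delta u\|_{H^1}^2\leq C(y+\cD(\delta u))$, Young's inequality and
Gr\"onwall's lemma give $y=0$. Theorem \ref{th.wp} is proved. \qed

\section{Quantitative asymptotic analysis}\label{s.quant}

We turn to \eqref{e.nse}, with $\gamma\geq3/2$. Let $\br>0$ solve
$\nabla P(\br)=\br\nabla G$ on $[0,1]$. Then $H'(\br)-G$ is constant and
$\br\in C^3([0,1])$. Constants $C$ are now independent of $\ep$ and of $t\geq0$.

\subsection{The approximate solution}
We identify horizontal vectors with complex numbers, so that $z^\perp=iz$, and
also with vectors of $\R^3$ whose third component is zero. Let
$\langle\cdot\rangle$ be the mean over $x_3\in(0,1)$, and set
\[
b:=1/H''(\br),\qquad \sigma_j:=\sqrt{\br(j)/2}\quad(j=0,1).
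\]

\subsubsection{The quasi-geostrophic equation}
With $v:=\nabla_h^\perp Q$ and $\omega:=\Delta_hQ$, the limit equation in
$\R^2$ is
\begin{equation}\label{e.qg}
\pa_t\big(\langle b\rangle Q-\langle\br\rangle\omega\big)
+\mu\Delta_h\omega-(\sigma_0+\sigma_1)\omega
=\langle\br\rangle\,v\cdot\nabla_h\omega,\qquad Q(0)=Q_{in}.
\end{equation}
From now on $K$ denotes the function
\[
K(t):=C\big(1+\|Q(t)\|_{H^{20/3}}\big),
\]
where $C$ may increase from line to line. It is needed because the time
derivative of the corrector below contains six derivatives of $Q$, while
$Q_{in}$ has only five.

\begin{lemma}\label{l.qg}
For $Q_{in}\in H^5(\R^2)$, equation \eqref{e.qg} has a unique solution
$Q\in C([0,\infty);H^5)$. One has $K\in L^1(0,T)$ for all $T$, and
\begin{equation}\label{e.Qbound}
\|\pa_t^jQ\|_{H^{5-2j}}\leq C,\qquad \|\pa_t^jQ\|_{H^{20/3-2j}}\leq K
\qquad(j=0,1,2).
\end{equation}
\end{lemma}

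\begin{proof}
The nonlinear term is orthogonal to $Q$ and to $\omega$. Testing with these two
functions gives $\int_0^\infty\|v\|_{H^2}^2\leq C$, hence
$\int_0^\infty\|v\|_\infty^2\leq C$. Let
$Y_n=\langle b\rangle\|Q\|_{H^n}^2+\langle\br\rangle\|\nabla_hQ\|_{H^n}^2$. We have
$v\cdot\nabla_h\omega=\nabla_h^\perp\cdot\nabla_h\cdot(v\otimes v)$ and
$\|v\otimes v\|_{H^n}\leq C\|v\|_\infty\|v\|_{H^n}$. So the $H^n$ energy
estimate is
\[
Y_n'+\mu\|\omega\|_{H^n}^2\leq C\|v\|_\infty^2Y_n.
\]
For $n=4$ it gives $Q\in L^\infty(\R_+;H^5)\cap L^2_T(H^6)$. For $n=5$, after
multiplication by $t$, it gives $\sqrt t\,Q\in L^2_T(H^7)$. These bounds hold
for the Fourier truncations of \eqref{e.qg}, which yields existence in the
usual way. Uniqueness follows by testing the equation for the difference of two
solutions with that difference. Next,
\[
\|Q\|_{H^{20/3}}\leq t^{-1/3}\,\|Q\|_{H^6}^{1/3}\|\sqrt t\,Q\|_{H^7}^{2/3}
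\]
is integrable on $(0,T)$ by the Cauchy-Schwarz inequality. Finally, apply
$(\langle b\rangle-\langle\br\rangle\Delta_h)^{-1}$ to \eqref{e.qg} and to its
time derivative. As $v$ is bounded in $H^4$, this gives
$\|\pa_t^jQ\|_{H^{s-2j}}\leq C\|Q\|_{H^s}$ for $5\leq s\leq7$ and $j=1,2$.
\end{proof}

\subsubsection{The ansatz}
Fix any $c_*\in\R$. The approximate density is
\begin{equation}\label{e.r}
r:=\br+\ep\,bQ+\ep^2\ell Q^2,\qquad
\ell:=b\big(c_*-\tfrac12b^2H'''(\br)\big)\in C^1([0,1]).
\end{equation}
We take $\ep$ so small that $\br/2\leq r\leq2\br$. Let $d_0=x_3$, $d_1=1-x_3$
and $\chi_j:=\exp(-(1+i)\sigma_jd_j/\ep)$. The Ekman layer, the interior
corrector and its boundary layer are
\begin{align*}
W&:=-(\chi_0+\chi_1)\,v,\\
u_{1,h}&:=i\big(\pa_tv+v\cdot\nabla_hv-\mu\br^{-1}\Delta_hv
+c_*\nabla_h(Q^2)\big),\\
\br\,u_{1,3}&:=\sigma_0\omega
-\int_0^{x_3}\big(b\,\pa_tQ+\br\,\nabla_h\cdot u_{1,h}\big),\\
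u_1^{bl}&:=-\sum_{j=0,1}\Big(|\chi_j|\,u_{1,h}|_{x_3=j}\,,\
\mathrm{Re}\big((1+i)\chi_j\big)\,u_{1,3}|_{x_3=j}\Big).
\end{align*}
With $\widetilde U:=v+W+\ep(u_1+u_1^{bl})$, the approximate velocity is
\begin{equation}\label{e.U}
U:=\widetilde U-(1-x_3)\,\widetilde U|_{x_3=0}-x_3\,\widetilde U|_{x_3=1}.
\end{equation}
It vanishes on $\pa\Omega$. The traces subtracted in \eqref{e.U} are
exponentially small, since each is the trace of the layers attached to the
opposite wall.

We have
$\br\,\nabla_h\cdot u_{1,h}=\mu\Delta_h\omega-\br(\pa_t\omega+v\cdot\nabla_h\omega)$.
So \eqref{e.qg} says exactly that $\br u_{1,3}=-\sigma_1\omega$ at $x_3=1$.
Hence $u_{1,3}|_{x_3=j}=(-1)^j\omega/(2\sigma_j)$. Using
$\ep\pa_3\chi_j=-(-1)^j(1+i)\sigma_j\chi_j$ and
$\nabla_h\cdot W=\omega\,\mathrm{Im}(\chi_0+\chi_1)$, we find
\begin{equation}\label{e.ident}
\nabla\cdot(\br u_1)=-b\,\pa_tQ,\qquad
\nabla_h\cdot W+\ep\pa_3u^{bl}_{1,3}=0,\qquad
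\ep^2\pa_3^2\chi_j=i\br(j)\chi_j.
\end{equation}

\begin{remark}
The pair $(r,U)$ is the pair $(\rho^\ep_{app},u^\ep_{app})$ of
\cite[\S3.1.1]{BFP}, in complex notation. There $\rho_1=bQ$, and the equation
defining $\rho_2$ is equivalent to
$\pa_3\big(H''(\br)\rho_2+\frac12H'''(\br)\rho_1^2\big)=0$. The normalization of
$\rho_2$ chosen there corresponds to one value of $c_*$. The terms
$\nabla_h^\perp(P'(\br)\rho_2+\frac12P''(\br)\rho_1^2)-\rho_1v$ in their formula
for $\br u_{1,h}$ then add up to $c_*\br\,\nabla_h^\perp(Q^2)$.
\end{remark}

\subsubsection{Consistency}
Call $F$ \emph{negligible}, and write $F\approx0$, if
\[
N(F):=\ep^{-1/2}\|F\|_2+\|F\|_6\leq K(t).
\]
Let $d=\min(d_0,d_1)$ and $\theta=\ep+e^{-\sigma d/\ep}$, with
$\sigma=\frac12\min(\sigma_0,\sigma_1)$. Then
\begin{equation}\label{e.theta}
(1+d_j/\ep)|\chi_j|\leq C\theta,\qquad
N\big(\theta\,q(x_h)\big)\leq C\|q\|_{L^2\cap L^6(\R^2)}.
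\end{equation}
Define $V$ and $Z$ by
\[
U=v+W+\ep V=v+Z.
\]
The components of $V$ and $Z$ are finite sums of products $q(t,x_h)g(x_3)$. The
profiles satisfy $|g|\leq C$ and $\ep|g'|\leq C\theta$. For $Z$ and $V-u_1$ they
also satisfy $|g|\leq C\theta$. Each $q$ is a derivative of order at most two of
$Q$, $\omega$, $\pa_tQ$, $Q^2$ or $v\otimes v$. So \eqref{e.Qbound} gives
\[
\|q\|_{H^1}\leq C,\qquad \|q\|_{H^{8/3}}+\|\pa_tq\|_{H^{2/3}}\leq K.
\]
In $\R^2$ we have $H^{2/3}\subset L^2\cap L^6$ and
$H^{8/3}\subset W^{1,\infty}$. Together with \eqref{e.theta}, this yields
\begin{gather}
\pa_tZ,\ \ \nabla_hZ,\ \ \ep\pa_3V,\ \ V-u_1,\ \ \nabla_h(V-u_1)\ \approx0,
\label{e.neg}\\
N(Z)+N(\theta V)\leq C,\qquad
\|\nabla_hZ\|_2+\ep\|\pa_3V\|_2\leq C\sqrt\ep,\label{e.L2}\\
|\nabla_hU|+\ep|\pa_3V|\leq K,\qquad \ep|\pa_3U|\leq K\theta,\qquad
(\ep+d)|\pa_3W|\leq C.\label{e.Linf}
\end{gather}

We measure the defect of $(r,U)$ through
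\begin{gather*}
\phi:=\ep^{-2}\big(H'(r)-H'(\br)\big),\qquad f:=\pa_tr+\nabla\cdot(rU),\\
A:=\pa_tU+U\cdot\nabla U+\ep^{-1}e_3\times U+\nabla\phi.
\end{gather*}
An exact solution would have $f=0$ and $rA+\cL U=0$.

\begin{proposition}\label{p.cons}
One has $f/\ep\approx0$. There is a vector field $S$ with $A\approx S$ and
$\|S\|_\infty\leq C/\ep$ such that, for all $w\in H^1_0(\Omega)$,
\begin{equation}\label{e.visc}
\Big|\int rS\cdot w+\cD(U,w)\Big|\leq C\sqrt\ep\,\big(\|w\|_2+\cD(w)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
\head{Step 1: mass.} The function $s=(r-\br)/\ep$ is bounded in
$W^{1,\infty}(\Omega)$. It depends on $x_h$ only through $Q$, so
$\nabla\cdot(sv)=0$. Hence $\nabla\cdot(sU)=\nabla\cdot(sZ)\approx0$, because
$Z$ and $\nabla\cdot Z=\nabla_h\cdot Z_h+\ep\pa_3V_3$ are negligible. Also
$\pa_ts\approx b\,\pa_tQ$. By \eqref{e.neg} and \eqref{e.ident},
\[
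\frac f\ep\approx b\,\pa_tQ+\frac1\ep\nabla\cdot(\br U)
\approx b\,\pa_tQ+\nabla\cdot(\br u_1)
+\frac{\br}{\ep}\big(\nabla_h\cdot W+\ep\pa_3u_{1,3}^{bl}\big)=0.
\]

\head{Step 2: momentum.} By Taylor's formula and the choice of $\ell$,
\[
\phi=\ep^{-1}Q+c_*Q^2+R,\qquad |R|\leq C\ep|Q|^3.
\]
Moreover $|\nabla R|\leq C/\ep$, since $r-\br=O(\ep)$ in $W^{1,\infty}$. By
\eqref{e.neg}--\eqref{e.Linf},
\[
\pa_tU+U\cdot\nabla U-(\pa_tv+v\cdot\nabla_hv)
=\pa_tZ+v\cdot\nabla_hZ+Z_h\cdot\nabla_hU+V_3\,\ep\pa_3U\approx0.
\]
Now use $iv+\nabla_hQ=0$, $V\approx u_1$ and the definition of $u_{1,h}$:
\[
A\approx\ep^{-1}iW+\mu\br^{-1}\Delta_hv+\nabla R.
\]
By \eqref{e.ident} and \eqref{e.theta},
\[
\ep^{-1}iW-\ep\br^{-1}\pa_3^2W
=-i\sum_j\frac{\br-\br(j)}{\ep\br}\,\chi_jv\approx0.
\]
Thus $A\approx\Sigma/\br+\nabla R$, where $\Sigma:=\mu\Delta_hv+\ep\pa_3^2W$.
Since $\ep|\Sigma|\leq C\theta(|v|+|\Delta_hv|)$, we have
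$\Sigma/\br\approx\Sigma/r$ and $|\Sigma|\leq C/\ep$. We take
$S:=\Sigma/r+\nabla R$.

\head{Step 3: viscosity.} Integration by parts gives
\begin{multline*}
\int rS\cdot w+\cD(U,w)=\int\mu\nabla_hZ:\nabla_hw
+\ep^2\pa_3V\cdot\pa_3w+\lambda(\nabla\cdot Z)(\nabla\cdot w)\\
-\int R\,(r\nabla\cdot w+w\cdot\nabla r).
\end{multline*}
Estimate \eqref{e.visc} follows from \eqref{e.L2} and $\|R\|_2\leq C\ep$.
\end{proof}

\subsection{Weak solutions and uniform bounds}

\begin{definition}
A \emph{finite-energy weak solution} of \eqref{e.nse} with datum
$(\rho_{in},u_{in})$ is a pair $\rho\geq0$, $u\in L^2_T(H^1_0(\Omega))$ for all
$T$, which satisfies the weak form of \eqref{e.nse} with this datum and, for
almost every $t$,
\begin{equation}\label{e.energy}
\cE_0(t)+\int_0^t\cD(u)\leq\cE_0(0),\qquad
\cE_0:=\int_\Omega\frac12\rho|u|^2+\frac{E(\rho,\br)}{\ep^2}.
\end{equation}
\end{definition}

As usual \cite{FJN}, test functions for the mass equation need not vanish on
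the walls, which expresses their impermeability. This is also used in
\cite{BFP}, where that equation is multiplied by $H'(r)$. As in \cite{BFP}, the
existence of weak solutions is a hypothesis. We assume that $\cE_0(0)\leq M$,
with $M$ independent of $\ep$.

\begin{lemma}\label{l.point}
Almost everywhere,
\begin{equation}\label{e.point}
|\Pi(\rho,r)|\leq CE(\rho,r),\qquad (\rho-r)^2\leq C(1+\rho)E(\rho,r).
\end{equation}
Moreover there is $h\geq0$ such that, for almost every $t$,
\begin{equation}\label{e.h}
1+\rho\leq C\min(1,\rho)+h,\qquad \|h\|_{3/2}\leq C\ep^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $\rho\geq0$ and $z$ in a compact subset of $(0,\infty)$,
\[
|\Pi(\rho,z)|\leq CE(\rho,z),\qquad
E(\rho,z)\simeq(\rho-z)^2(1+\rho)^{\gamma-2}.
\]
Near $\rho=z$ this is Taylor's formula. As $\rho\to\infty$, both $E$ and $\Pi$
are comparable to $\rho^\gamma$. In the remaining compact range, both are
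continuous and $E>0$, with $E(0,z)=P(z)$. Taking $z=r$ gives \eqref{e.point}.

Now take $z=\br$. If $|\rho-\br|\geq\br/2$, then
$(1+\rho)^{3/2}\leq CE(\rho,\br)$ because $\gamma\geq3/2$. Otherwise
$\rho\simeq1$. So $h:=CE(\rho,\br)^{2/3}$ satisfies the first part of
\eqref{e.h}, and the second part follows from \eqref{e.energy}.
\end{proof}

\subsection{Stability estimates}
Set
\[
w:=u-U,\qquad \cE:=\int_\Omega\frac12\rho|w|^2+\frac{E(\rho,r)}{\ep^2}.
\]

\begin{theorem}\label{th.main}
Let $\gamma\geq3/2$, $Q_{in}\in H^5(\R^2)$ and $M>0$, and let $(r,U)$ be given
by \eqref{e.r} and \eqref{e.U}. There are $\ep_0\in(0,1)$ and a function $K$,
independent of $\ep$ and integrable on every interval $(0,T)$, with the
following property. For $\ep<\ep_0$, every finite-energy weak solution of
\eqref{e.nse} with $\cE_0(0)\leq M$ satisfies, for almost every $t>0$,
\begin{equation}\label{e.main}
\cE(t)+\frac12\int_0^t\cD(w)\leq
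e^{\int_0^tK}\Big(\cE(0)+\ep\int_0^tK\Big).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2]{BFP}, with $C=2$ and $2C_1=C_2=K$ in its
notation. Indeed, for the well-prepared data considered there,
$(\rho_{in}-\br)/\ep$ is bounded in $L^2\cap L^\infty$ and $u_{in}$ is bounded
in $L^2$, so $\cE_0(0)\leq M$. Their convergence in $L^2$ to $bQ_{in}$ and
$\nabla_h^\perp Q_{in}$ serves only to ensure that $\cE(0)\to0$.
\end{remark}

\subsubsection{The relative entropy inequality}

\begin{lemma}\label{l.rel}
The function $\cE$ is bounded on bounded intervals, and for almost every $t$
\begin{multline}\label{e.rel}
\cE(t)+\int_0^t\cD(w)\leq\cE(0)
-\int_0^t\Big\{\int\rho\,(w\cdot\nabla U)\cdot w+\int\rho A\cdot w+\cD(U,w)\\
+\frac1{\ep^2}\int\Pi(\rho,r)\nabla\cdot U
+\frac1{\ep^2}\int(\rho-r)H''(r)f\Big\}.
\end{multline}
\end{lemma}

\begin{proof}
Expanding the definitions,
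\[
\cE=\cE_0-\int\rho u\cdot U+\int\frac12\rho|U|^2-\int(\rho-\br)\phi
+\frac1{\ep^2}\int E(\br,r).
\]
The last term has time derivative $\int(r-\br)\pa_t\phi$. For the others we use
\eqref{e.energy}, test the momentum equation (minus
$\ep^{-2}$ times $\nabla P(\br)=\br\nabla G$) with $U$, and test the mass
equation with $\frac12|U|^2$ and $\phi$.

These test functions are admissible by truncation and mollification. Indeed,
for fixed $\ep$, the quantities
\[
\rho|u|^2\in L^1,\quad \rho u\in L^2+L^{6/5},\quad \rho-\br\in L^2+L^{3/2},
\quad P(\rho)-P(\br)\in L^2+L^1
\]
are bounded in time, by \eqref{e.energy} and Lemma \ref{l.point}. On the other
side, $U\in L^\infty_T(H^1_0)\cap L^1_T(W^{1,\infty})$ and
$\pa_tU\in L^1_T(L^2\cap L^6)$, while $\phi$, $\pa_t\phi$ and $\nabla\phi$ lie
in $L^\infty_T(L^2\cap L^\infty)$. The same bounds show that $\cE$ is bounded.

We obtain, in integrated form,
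\begin{align*}
\frac{d\cE}{dt}+\cD(u,w)\leq{}&
-\int\rho w\cdot\big(\pa_tU+u\cdot\nabla U+\ep^{-1}e_3\times U\big)\\
&-\int\big((\rho-r)\pa_t\phi+\rho u\cdot\nabla\phi\big)-J(\rho),
\end{align*}
where
$J(\rho):=\ep^{-2}\int(P(\rho)-P(\br))\nabla\cdot U+(\rho-\br)U\cdot\nabla G$.
An integration by parts gives $J(r)=-\int rU\cdot\nabla\phi$. Adding and
subtracting $J(r)$, the last line becomes
\begin{multline*}
-\int\rho w\cdot\nabla\phi-\frac1{\ep^2}\int\Pi(\rho,r)\nabla\cdot U\\
-\frac1{\ep^2}\int(\rho-r)\big[(\pa_t+U\cdot\nabla)(\ep^2\phi+G)
+P'(r)\nabla\cdot U\big].
\end{multline*}
Since $\ep^2\phi+G-H'(r)$ is constant, the bracket equals $H''(r)f$. Writing
$u=U+w$ gives \eqref{e.rel}.
\end{proof}

\subsubsection{Weighted inequalities}
Let $\|F\|_\rho^2:=\int_\Omega(1+\rho)|F|^2$, and abbreviate $\cD=\cD(w)$.

\begin{lemma}\label{l.weight}
For almost every $t$ and every $F$,
\begin{gather}
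\|w\|_\rho^2\leq C(\cE+\ep\cD),\label{e.w1}\\
\|F\|_\rho\leq C\sqrt\ep\,N(F),\qquad
\int|\rho-r|\,|F|\leq C\ep\sqrt{\cE}\,\|F\|_\rho,\label{e.w2}\\
\int\rho\,|\pa_3W|\,|w_3|\,|w|\leq C\sqrt{\cD}\,\|w\|_\rho+C\ep^{1/6}\cD.
\label{e.w3}
\end{gather}
\end{lemma}

\begin{proof}
Extend $w$ by zero to $\R^3$. Sobolev's inequality for $w(x_h,\sqrt\ep\,x_3)$
gives the first bound below. The second follows from the Sobolev and Hardy
inequalities, since $\pa_3w_3=\nabla\cdot w-\nabla_h\cdot w_h$ implies
$\|\nabla w_3\|_2^2\leq C\cD$:
\[
\|w\|_6\leq C\ep^{-1/6}\sqrt{\cD},\qquad
\|w_3\|_6+\|w_3/d\|_2\leq C\sqrt{\cD}.
\]
By \eqref{e.h} and H\"older's inequality,
\[
\|F\|_\rho^2\leq C\int\min(1,\rho)|F|^2+C\ep^{4/3}\|F\|_6^2.
\]
This gives \eqref{e.w1} and the first part of \eqref{e.w2}. The second part is
\eqref{e.point} and the Cauchy-Schwarz inequality. Finally, \eqref{e.h} and
\eqref{e.Linf} give $\rho|\pa_3W|\leq C/d+Ch/\ep$. So the integral in
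\eqref{e.w3} is at most
\[
C\|w_3/d\|_2\|w\|_2+C\ep^{-1}\|h\|_{3/2}\|w_3\|_6\|w\|_6,
\]
and $-1+\frac43-\frac16=\frac16$.
\end{proof}

\subsubsection{Conclusion of the proof of Theorem \ref{th.main}}
Write $\rho A=\rho(A-S)+(\rho-r)S+rS$. The braces in \eqref{e.rel} then contain
six terms. By \eqref{e.Linf}, the part of $\nabla U$ other than $\pa_3W$ is
bounded by $K$, and so is $\nabla\cdot U$. Proposition \ref{p.cons} and Lemmas
\ref{l.point} and \ref{l.weight} give
\begin{align*}
\Big|\int\rho\,(w\cdot\nabla U)\cdot w\Big|
&\leq K\cE+C\sqrt{\cD}\,\|w\|_\rho+C\ep^{1/6}\cD,\\
\Big|\int\rho\,(A-S)\cdot w\Big|
&\leq\sqrt{2\cE}\,\|A-S\|_\rho\leq K\sqrt{\ep\cE},\\
\Big|\int(\rho-r)S\cdot w\Big|
&\leq C\ep\|S\|_\infty\sqrt{\cE}\,\|w\|_\rho\leq C\sqrt{\cE}\,\|w\|_\rho,\\
\Big|\int rS\cdot w+\cD(U,w)\Big|
&\leq C\sqrt\ep\,\big(\|w\|_\rho+\sqrt{\cD}\big),\\
\frac1{\ep^2}\Big|\int\Pi(\rho,r)\nabla\cdot U\Big|&\leq K\cE,\\
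\frac1{\ep^2}\Big|\int(\rho-r)H''(r)f\Big|
&\leq C\sqrt{\cE}\,\|f/\ep\|_\rho\leq K\sqrt{\ep\cE}.
\end{align*}
By \eqref{e.w1} and Young's inequality, the sum is at most
$K(\cE+\ep)+(\frac14+C\ep^{1/6})\cD$. Since $C$ does not depend on time, we can
fix $\ep_0$ with $C\ep_0^{1/6}\leq\frac14$. Then \eqref{e.rel} becomes
\[
\cE(t)+\frac12\int_0^t\cD\leq\cE(0)+\int_0^tK\,(\cE+\ep),
\]
and Gr\"onwall's lemma gives \eqref{e.main}. \qed

\end{document}
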